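\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\crefname{fact}{Fact}{Facts}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{open}{Open Problem}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\typ}[1]{\mathrm{typ}\{\m{#1}\}}
\newcommand{\nuP}[1]{\mathsf{nuP}_{#1}}
\newcommand{\cP}[1]{\overline{\mathsf{nuP}}_{\m{#1}}}
\newcommand{\cF}[1]{\overline{\mathsf{nuF}}_{\m{#1}}}
\newcommand{\Det}[1]{\mathsf{nuDet}_{#1}}
\newcommand{\ItDet}{\mathsf{nuItDet}}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\ACC}{\mathsf{ACC}^0}
\newcommand{\TC}{\mathsf{TC}^0}
\newcommand{\NC}{\mathsf{NC}^1}
\newcommand{\Lp}{\mathsf{L}/poly}
\newcommand{\Pp}{\mathsf{P}/poly}
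\newcommand{\MOD}{\mathsf{MOD}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A Gap Theorem for Circuits over Finite Algebraic Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Programs over a finite monoid either stay within $\ACC$ or recognize all of $\NC$. Kawa{\l}ek and Krzaczkowski asked whether circuits over more general finite algebras can capture the intermediate class $\TC$.

We classify circuits over all finite algebras that omit the semilattice type of tame congruence theory, with no assumption on the variety they generate. Up to projections, the class of recognized languages is contained in $\ACC$, or equals $\NC$, $\Lp$ or $\Pp$, or lies between $\mathsf{Mod}_p\mathsf{L}/poly$ and the class of iterated determinants. Decidable algebraic conditions determine the case. Hence such algebras capture $\TC$ if and only if $\TC=\ACC$ or $\TC=\NC$. The remaining type behaves differently: we construct a $19$-element algebra with an absorbing element whose programs avoiding that element recognize Majority and nothing outside $\TC$.
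\end{abstract}

\maketitle

\section{Introduction}

Few results tie algebra to computation as closely as the classification of programs over finite monoids. Barrington \cite{Bar} showed that programs of polynomial length over any nonsolvable group recognize exactly $\NC$. Barrington and Th\'erien \cite{BT} showed that programs over a monoid whose subgroups are all solvable stay within $\ACC$. This leaves a gap between the two classes. The best known candidate for a class inside the gap is $\TC$, and its algebraic description in \cite{KLR} uses infinite groups.

Parts of this picture survive when words are replaced by circuits or associativity is dropped. Circuit evaluation was studied for monoids in \cite{BMPT}, for quasigroups and other groupoids in \cite{MTLBD}, and for semirings in \cite{GHKL}. In these works the circuit belongs to the input. Idziak, Kawa{\l}ek and Krzaczkowski \cite{IKK} instead fixed one circuit for each input length, following \cite{BST}. Kawa{\l}ek and Krzaczkowski \cite{KK} then studied the resulting classes of languages for algebras from congruence modular varieties and for simple algebras. They asked whether some class of finite algebras captures $\TC$, and they pointed to two places where one might look: solvable algebras, and algebras with local semilattice behaviour.

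\begin{definition}[\cite{KK}]
Let $\m A$ be a finite algebra with finitely many basic operations. A NuDFA over $\m A$ consists of a map $\iota\colon\{0,1\}\to A$, a set $S\subseteq A$, and circuits $\m t_1,\m t_2,\dots$ built of basic operations and constants. It accepts $x_1\dots x_n$ if $\m t_n(\iota(x_1),\dots,\iota(x_n))\in S$. The languages recognized in polynomial size form the class $\nuP{\m A}$. For a class $\mathcal C$ of algebras, $\nuP{\mathcal C}$ is the union of these classes over $\m A\in\mathcal C$.
\end{definition}

We write $\cP A$ for the class obtained when input gates may also read $\iota(\neg x_i)$. It is the closure of $\nuP{\m A}$ under polynomial size projections. If the circuits are moreover required to be terms, we write $\cF A$. All complexity classes in this paper are nonuniform.

Tame congruence theory \cite{HM} distinguishes five kinds of local behaviour in a finite algebra: unary ($\m1$), affine ($\m2$), Boolean ($\m3$), lattice ($\m4$) and semilattice ($\m5$). Congruence modular varieties omit types $\m1$ and $\m5$. Simple algebras of type $\m1$ recognize only languages that depend on boundedly many bits \cite{KK}, but this changes as soon as one such layer controls another.

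\begin{example}\label{ex-bp}
Let $A=\{0,1\}^2$ have one ternary operation, which sends $w=(w_0,w_1)$, $y=(y_0,y_1)$, $z=(z_0,z_1)$ to $(0,y_1)$ if $w_0=0$ and to $(0,z_1)$ otherwise. With $\iota(b)=(b,0)$, one gate simulates one node of a branching program. Hence $\Lp\subseteq\nuP{\m A}$, although only type $\m1$ occurs in $\m A$.
\end{example}

In this paper we classify all finite algebras omitting type $\m5$ and show that the gap persists for them. In particular solvable algebras cannot capture $\TC$ unless it coincides with one of its neighbours. The main difficulty is that a small circuit has exponentially many paths, and the input decides which of them carry information. We prove that in a solvable algebra either this choice can be exploited to simulate arbitrary (algebraic) branching programs, or it can be removed at polynomial cost.

We do not settle the $\TC$ question for algebras having type $\m5$. For them we give an example showing that a finite algebra can count without offering any of the usual means of simulating $\NC$.

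\section{Twin polynomials}

Our conditions describe what a single input bit can change. They use a variant of the twin polynomials of tame congruence theory \cite{Kea,KeKi}. Fix a finite algebra $\m B$ and a map $\iota$, and put $a_0=\iota(0)$, $a_1=\iota(1)$.

\begin{definition}
Operations $f_0,f_1$ are \emph{twins} if there is a polynomial $q(\bar y,w,w')$ of $\m B$ such that $f_0(\bar y)=q(\bar y,a_0,a_1)$ and $f_1(\bar y)=q(\bar y,a_1,a_0)$. For empty $\bar y$ we speak of \emph{twin elements}. Unary twins are \emph{twin translations} if $q$ can be written as a term with constants in which $y$ occurs exactly once.
\end{definition}

Being twins is reflexive, symmetric and preserved by composition. Thus $q(\bar y,\bar c)$ and $q(\bar y,\bar d)$ are twins for every polynomial $q$, whenever $\bar c$ and $\bar d$ are twins coordinatewise. Twin translations are also closed under composition. Given twins $f_0,f_1$, a circuit of constant size computes $f_{x_i}$ from $\iota(x_i)$ and $\iota(\neg x_i)$.

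\begin{definition}\label{def-gadgets}
Let $p$ be a prime.
\begin{enumerate}
\item A \emph{$p$-counter} is a subset of $B$, identified with $\Z_p$, on which $y\mapsto y$ and $y\mapsto y+1$ are induced by twins.
\item A \emph{$p$-multiplier} is a subset of $B$, identified with $\Z_p$, on which addition is induced by a polynomial, and $y\mapsto0$ and $y\mapsto y$ are induced by twins.
\item A \emph{selector} is a two-element subset of $B$ on which $(y,z)\mapsto y$ and $(y,z)\mapsto z$ are induced by twins.
\item The \emph{twin group} $\Tw(V)$ of $V\subseteq B$ consists of the permutations $\sigma$ of $V$ such that $\mathrm{id}_V$ and $\sigma$ are induced by twin translations.
\end{enumerate}
An algebra \emph{admits} such an object if it occurs in some quotient of the algebra, for some $\iota$.
\end{definition}

These conditions are decidable. Indeed, pairs of twins of a given arity, as well as pairs of twin translations, form finite sets obtained by closing explicit generators under explicit operations. Note also that if a prime $p$ divides $|\Tw(V)|$, then a nontrivial cycle of an element of order $p$ is a $p$-counter.

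As in \cite{KK}, $\Det p$ consists of the languages $\{x: w(x)\in S\}$, where $w$ is computed by a polynomial size algebraic branching program (ABP) over $\Z_p$. This is the class $\mathsf{Mod}_p\mathsf L/poly$. The class $\ItDet$ consists of the compositions of boundedly many layers of such functions, where the prime may change between layers.

\begin{fact}\label{fact-lower}
Let $\m A$ be a finite algebra.
\begin{enumerate}
\item If $\m A$ admits a $p$-counter, then $\MOD_p\in\cP A$.
\item If $\m A$ admits a $p$-multiplier, then $\Det p\subseteq\cP A$.
\item If $\m A$ admits a selector, then $\Lp\subseteq\cP A$.
\item If $\m A$ admits a nonsolvable twin group, then $\NC\subseteq\cF A$.
\item If $\m A$ has type $\m3$ or $\m4$, then $\cP A=\Pp$ and $\NC\subseteq\cF A$.
\end{enumerate}
\end{fact}

\begin{proof}
A NuDFA over a quotient lifts to $\m A$, so we may work in the quotient. A counter adds the input bits one at a time. A multiplier adds two values and multiplies a value by an input bit, which suffices to evaluate an ABP. A selector evaluates a branching program node by node, starting from its sinks.

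For (4), Barrington's theorem \cite{Bar} gives $\sigma\neq1$ in $\Tw(V)$ and a program of polynomial length over $\Tw(V)$ whose value is $\sigma$ on the language and $1$ outside it. Each instruction is the product of a constant and an instruction that has $1$ among its two values. Replace these by translations and apply their composition to a point moved by $\sigma$. Since $y$ occurs once in each translation, we get a term of polynomial size.

In (5), some quotient has a two-element subset on which both lattice operations are induced by polynomials. It remains to push negations to the inputs, as in \cite{KK}.
\end{proof}

\section{Results}

The set of types occurring in $\m A$ is denoted by $\typ A$. An algebra is \emph{solvable} if $\typ A\subseteq\{\m1,\m2\}$, and \emph{strongly solvable} if $\typ A\subseteq\{\m1\}$. The converse of \cref{fact-lower} holds in a strong form: without type $\m5$, the objects listed there are the only sources of hardness.

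\begin{theorem}\label{thm-main}
Let $\m A$ be a finite algebra with $\m5\notin\typ A$. The first applicable item of the following list describes $\cP A$.
\begin{enumerate}
\item If $\m A$ is not solvable, then $\cP A=\Pp$.
\item If $\m A$ admits a $p$-multiplier, then $\Det p\subseteq\cP A\subseteq\ItDet$. If there is only one such prime $p$, then $\cP A=\Det p$.
\item If $\m A$ admits a selector, then $\cP A=\Lp$.
\item If $\m A$ admits a nonsolvable twin group, then $\cP A=\NC$.
\item\label{item-acc} Otherwise $\cP A\subseteq\AC[m]$, where $m$ is the product of the primes $p$ for which $\m A$ admits a $p$-counter. For each of these primes $\MOD_p\in\cP A$.
\end{enumerate}
The case that applies, and the number $m$, can be computed from $\m A$.
\end{theorem}

Here $\AC[1]$ means $\AC$. For solvable Malcev algebras the upper bound $\ItDet$ was proved in \cite{KK}.

For terms, which are closer to Barrington's original model, only two cases remain. For comparison, \cite{MTLBD} treats uniform term evaluation over groupoids built from abelian groups, where solvability of the multiplication semigroup plays the role of our condition on twin groups.

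\begin{theorem}\label{thm-terms}
Let $\m A$ be a finite algebra with $\m5\notin\typ A$. If $\m A$ is solvable and admits only solvable twin groups, then $\cF A\subseteq\ACC$. Otherwise $\cF A=\NC$.
\end{theorem}

Both proofs reconstruct the values of the gates one congruence at a time. Let $\beta$ be an atom of the congruence lattice of $\m B$, and fix a circuit over $\m B$. By \emph{lifting along $\beta$} we mean the following task: given the input $x$ and the $\beta$-classes of the values of all gates, compute these values. We say that lifting is in a complexity class if every output bit is computed in that class. Size is measured in terms of the size of the circuit, and the bounds on depth and on the exponent do not depend on the circuit. Call a finite group \emph{$m$-solvable} if it is solvable and every prime dividing its order divides $m$.

\begin{proof}[Proof of \cref{thm-main,thm-terms}]
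The lower bounds and the nonsolvable case follow from \cref{fact-lower}. Terms of polynomial size over a finite algebra can be balanced, so always $\cF A\subseteq\NC$.

Let $\m A$ be solvable and take a maximal chain of congruences $0_{\m A}=\alpha_0\prec\dots\prec\alpha_h=1_{\m A}$. A circuit is evaluated by $h$ successive liftings, along the atoms $\alpha_{j+1}/\alpha_j$ of the algebras $\m A/\alpha_j$. Each atom has type $\m1$ or $\m2$, and is handled by \cref{lm-unary} or \cref{lm-affine}, respectively.

In case (2), each lifting is in $\Lp$ or in $\Det p$ for a prime $p$ such that $\m A$ admits a $p$-multiplier. In case (3) each lifting is in $\Lp$, and in case (4) it is in $\NC$. In case (5) all twin groups are $m$-solvable, so liftings of type $\m1$ are in $\AC[m]$. A lifting of type $\m2$ and characteristic $p$ is then in $\AC[p]$ if $p$ divides $m$, and in $\AC$ otherwise. The closure properties recalled in \cref{sec-circ} give the upper bounds of \cref{thm-main}.

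For terms, if all twin groups are solvable, the same two lemmas put every lifting in $\ACC$.
\end{proof}

The first consequence answers the question of \cite{KK} for all algebras omitting type $\m5$.

\begin{corollary}\label{cor-tc}
There is a class $\mathcal C$ of finite algebras omitting type $\m5$ with $\nuP{\mathcal C}=\TC$ if and only if $\TC=\ACC$ or $\TC=\NC$.
\end{corollary}

\begin{proof}
Suppose $\nuP{\mathcal C}=\TC$. If all members of $\mathcal C$ fall under \cref{item-acc} of \cref{thm-main}, then $\TC\subseteq\ACC$. Otherwise $\NC\subseteq\cP A$ for some $\m A\in\mathcal C$, and $\cP A\subseteq\TC$ because $\TC$ is closed under projections. The converse follows from \cref{thm-capture}.
\end{proof}

Where circuit lower bounds are known, the classification is unconditional. Recall that $\MOD_q\notin\AC[p]$ for distinct primes $p,q$ \cite{Smo}, while $\MOD_q\in\NC$.

\begin{corollary}
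Let $\m5\notin\typ A$ and let $p$ be a prime. Then $\nuP{\m A}\subseteq\AC[p]$ if and only if \cref{item-acc} of \cref{thm-main} applies with $m\in\{1,p\}$. Likewise, $\nuP{\m A}\subseteq\AC$ if and only if it applies with $m=1$. Both properties are decidable.
\end{corollary}

Finally we turn to type $\m5$. An element $\bot$ is \emph{absorbing} if every basic operation returns $\bot$ whenever one of its arguments is $\bot$. A NuDFA is \emph{total} if its circuits do not return $\bot$ on any input word.

\begin{theorem}\label{thm-count}
There is a $19$-element algebra $\m K$ with an absorbing element and with $\m5\in\typ K$ such that:
\begin{enumerate}
\item Majority is recognized by a total NuDFA over $\m K$ of size $O(n\log n)$;
\item every total NuDFA over $\m K$ of polynomial size recognizes a language in $\TC$, even if negated inputs are allowed.
\end{enumerate}
\end{theorem}

\section{Background material}

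\subsection{Universal algebra}

Let $\m B$ be a finite algebra, $\beta$ an atom of its congruence lattice, and $U$ a $(0_{\m B},\beta)$-minimal set. The \emph{traces} of $U$ are the classes of $\beta|_U$ with at least two elements. Let $E$ be the set of all unary polynomial operations of $\m B$ with values in $U$. As in \cite{KK}, the members of $E$ serve as coordinates. We use the following standard facts.

\begin{fact}[\cite{HM}]\label{fact-tct}\
\begin{enumerate}
\item[(a)] Any two distinct $\beta$-related elements are separated by some $\varphi\in E$. If $\varphi\in E$ is nonconstant on a trace of $U$, then it permutes $U$ (Theorem 2.8).
\item[(b)] If $u\neq u'$ are $\beta$-related, then any two $\beta$-related elements are joined by a chain of pairs $\{\psi(u),\psi(u')\}$, where $\psi$ ranges over unary polynomials. (The pair $(u,u')$ generates the atom $\beta$.)
\item[(c)] The type of $\beta$ is $\m1$ or $\m2$ exactly when $\beta$ is abelian (Chapter 5). This means that for every polynomial $f$ and all $\bar a\mathrel\beta\bar a'$, $\bar b\mathrel\beta\bar b'$,
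\[
f(\bar a,\bar b)=f(\bar a,\bar b')\quad\Longrightarrow\quad f(\bar a',\bar b)=f(\bar a',\bar b').
\]
\item[(d)] In type $\m1$, the operations induced by polynomials on a trace $N$ depend on at most one variable. In type $\m2$, they are exactly the affine operations of a vector space on $N$. Its characteristic is called the characteristic of $\beta$.
\item[(e)] If $\beta$ has type $\m2$ and $\m B$ is solvable, then $U$ has no tail (Lemma 4.27). Consequently there is a polynomial $d$ preserving $U$ such that $d(y,y,z)=z=d(z,y,y)$ on $U$, and $y\mapsto d(y,u,u')$ permutes $U$ for all $u,u'\in U$ (Lemma 4.20).
\item[(f)] A finite algebra is solvable exactly when it has a chain of congruences from $0$ to $1$, each abelian over the previous one. Quotients of finite solvable algebras are solvable (Chapter 7).
\end{enumerate}
\end{fact}

We will need two easy consequences. Both are implicit in \cite[Chapter 5]{HM}.

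\begin{lemma}\label{lm-local}
\
\begin{enumerate}
\item Let $\varphi\in E$ be nonconstant on a $\beta$-class $C$, and let $N$ be the trace containing $\varphi(C)$. Then some unary polynomial $\psi$ satisfies $\psi(N)\subseteq C$ and $\varphi\psi|_N=\mathrm{id}_N$.
\item If $\beta$ has type $\m1$, then a polynomial $f$ with values in $U$ depends on at most one variable on any product $C_1\times\dots\times C_k$ of $\beta$-classes.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $u\ne u'$ in $N$. By (b) there is $\psi$ such that $\psi(u),\psi(u')$ lie in $C$ and are separated by $\varphi$. Then $\psi(N)\subseteq C$. By (a), $\varphi\psi$ permutes $U$, and hence permutes $N$. If $j$ is the order of this permutation of $N$, replace $\psi$ by $\psi(\varphi\psi)^{j-1}$.

(2) Suppose that $f$ depends on its first two variables, and fix $\bar c$ in the product. By (c), the maps $f(\cdot,c_2,c_3,\dots)$ and $f(c_1,\cdot,c_3,\dots)$ are nonconstant on $C_1$ and $C_2$. They send these classes into the same trace $N$. Let $\psi_1,\psi_2$ be given by (1). Then $f(\psi_1(y),\psi_2(z),c_3,\dots)$ preserves $N$ and, by (c) again, depends on both $y$ and $z$ there. This contradicts (d).
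\end{proof}

\subsection{Circuit combinatorics}\label{sec-circ}

We identify $\Lp$ with polynomial size branching programs; see \cite{Vol} for the standard classes. We have
\[
\AC[m]\subseteq\TC\subseteq\NC\subseteq\Lp\subseteq\Det p,
\]
and each of these classes is closed under composing boundedly many layers of polynomial size. For $\Det p$ this holds because the indicator of $w\in S$ is a polynomial in $w$ of degree less than $p$. It therefore has a small ABP, which can be substituted for an edge label of another ABP.

Iterated products in a fixed finite semigroup can be computed in $\NC$. If all its subgroups are $m$-solvable, they can be computed in $\AC[m]$ \cite{BT,Str}.

We also use Simon's factorization forest theorem \cite{Sim}. It states that every word over a finite semigroup $P$ has a factorization tree whose height is bounded in terms of $P$, and in which the children of any node with more than two children all evaluate to the same idempotent.

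\section{The structure of circuits over solvable algebras}

In this and the next two sections we fix a finite solvable algebra $\m B$, the map $\iota$, an atom $\beta$, the sets $U$ and $E$, and a circuit over $\m B$. We write $g=f(h_1,\dots,h_k)$ if the gate $g$ applies the basic operation $f$ to the gates $h_1,\dots,h_k$.

The \emph{range} $R_g$ of a gate is $\{a_0,a_1\}$ for an input gate, $\{c\}$ for a constant $c$, and $f(R_{h_1},\dots,R_{h_k})$ for $g=f(h_1,\dots,h_k)$. Thus $R_g$ is the set of values of the term obtained by unfolding the circuit at $g$, when its input leaves receive $a_0$ or $a_1$ \emph{independently}. By induction, any two elements of $R_g$ are twins.

For an input $x$, let $v_g\in R_g$ be the value of $g$ and $C_g$ its $\beta$-class. Let $r_g$ be the first element of $R_g\cap C_g$ in a fixed ordering of $B$. For $g=f(h_1,\dots,h_k)$ put
\[
T_{g,i}(y)=f(r_{h_1},\dots,r_{h_{i-1}},y,r_{h_{i+1}},\dots,r_{h_k}).
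\]
A \emph{path} $\pi$ starts at a gate and repeatedly passes to one of the arguments of the current gate. Let $T_\pi$ be the composition of the maps $T_{g,i}$ along $\pi$, with the first one outermost. The elements $r_g$ and the maps $T_\pi$ depend on $x$ only through the classes, which are given when we lift.

\begin{lemma}\label{lm-path}
For a fixed path $\pi$, the map $T_\pi$ can be computed from the classes in $\NC$. If $\m B$ admits only $m$-solvable twin groups, it can be computed in $\AC[m]$.
\end{lemma}

\begin{proof}
The first claim concerns a product in the fixed monoid $B^B$. For the second, suppose that step $j$ of $\pi$ passes from $g=f(h_1,\dots,h_k)$ to its $i$-th argument. Let $S_j$ be the set of all maps $y\mapsto f(c_1,\dots,c_{i-1},y,c_{i+1},\dots,c_k)$ with $c_l\in R_{h_l}$. This set does not depend on $x$, and it contains $T_{g,i}$.

Apply Simon's theorem to the fixed word $S_1S_2\dots$ over the semigroup of nonempty subsets of $B^B$, and multiply the maps along the resulting tree. A binary node costs a circuit of constant size. At any other inner node we must multiply elements of a set $S=S_j\cdots S_{j'}$ with $SS=S$, which is a semigroup.

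Any two members of $S$ are twin translations. A subgroup of $S$ with identity $e$ acts faithfully on $e(B)$, and $e$ acts there as the identity. So the subgroup embeds into $\Tw(e(B))$ and is $m$-solvable. Hence the node is computed in $\AC[m]$. Since the tree has bounded height, the claim follows.
\end{proof}

The next lemma is the key to the classification. It says that a term which branches often enough has a position whose influence can be erased by the other inputs. It rests on the absence of absorption in solvable algebras, a theme studied in \cite{BKS}.

A \emph{fork of depth $0$} in a rooted tree is a single node. A \emph{fork of depth $j+1$} is a node together with two forks of depth $j$ lying in the subtrees of two different children of that node.

\begin{lemma}\label{lm-erase}
There is a constant $D$, depending only on $\m B$, with the following property. Let $t$ be a term with root $o$, and let $F$ be a fork of depth $D$ in $t$. Then $F$ has a node $n$ such that for all $s\in R_n$ and $b\in R_o$, some assignment of $a_0,a_1$ to the input leaves outside $n$ gives $t$ the value $b$ when the subterm at $n$ is replaced by $s$.
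\end{lemma}

\begin{proof}
For a node $n$, let $I_n$ be the set of pairs $(s,b)\in R_n\times R_o$ for which there is no such assignment. Suppose that $I_n\ne\emptyset$ for all $n\in F$. For each $b\in R_o$ fix an assignment $\xi_b$ of all input leaves that gives $t$ the value $b$. Let $u_n(b)$ be the value of $n$ under $\xi_b$. Colour $n$ by the triple $(R_n,I_n,u_n)$. The number of colours is at most $D=2^{|B|}\,2^{|B|^2}|B|^{|B|}$.

Some node $n\in F$ has the same colour as two nodes $n',n''$, one from each of its two subforks. Otherwise we could pass $D$ times to a subfork that misses the colour of the current top node, and no colour would be left.

Choose $b$ such that $I=\{s:(s,b)\in I_n\}$ is nonempty, and put $u=u_n(b)$. Then $u\in R_n\setminus I$. Let $q(y,z)$ be the polynomial obtained from the subterm at $n$ by placing $y$ at $n'$ and $z$ at $n''$, and assigning the remaining leaves by $\xi_b$. As the three colours agree, $q$ preserves $R_n$ and $q(u,u)=u$.

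We claim that $q(s,s')\in I$ for all $s\in I$ and $s'\in R_n$. If not, some assignment outside $n$ produces $b$ from the value $q(s,s')$ at $n$. Extend it by an assignment below $n''$ giving $n''$ the value $s'$, and by $\xi_b$ on the leaves of $n$ outside $n'$ and $n''$. This produces $b$ from $s$ at $n'$, contrary to $(s,b)\in I_n=I_{n'}$. Symmetrically, $q(s',s)\in I$.

Thus $(I\cup\{u\},q)$ is an algebra, and the partition into $I$ and $\{u\}$ maps it onto the two-element semilattice. On the other hand, a chain of abelian steps in $\m B$ restricts to such a chain in this algebra, so the algebra is solvable. This contradicts \cref{fact-tct}(f).
\end{proof}

\section{Local unary behaviour}

\begin{lemma}\label{lm-unary}
Let $\beta$ have type $\m1$. Then lifting along $\beta$ is in $\Lp$. Suppose moreover that $\m B$ admits no selector, or that the circuit is a term. Then lifting is in $\NC$, and it is in $\AC[m]$ if $\m B$ admits only $m$-solvable twin groups.
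\end{lemma}

\begin{proof}
Fix a gate $o$ and $\varphi\in E$. By \cref{fact-tct}(a) it suffices to compute $\varphi(v_o)$. Unfold the circuit at $o$ into a term, whose nodes are the paths starting at $o$.

\smallskip\noindent\emph{The walk.}
Each input $x$ determines a walk down this term, starting at the root. Suppose it has reached a path $\pi$ ending in $g=f(h_1,\dots,h_k)$. By \cref{lm-local}(2), the polynomial $\varphi T_\pi f$ depends on at most one variable on $C_{h_1}\times\dots\times C_{h_k}$. If it depends on the $i$-th variable, the walk passes to the $i$-th argument. If it is constant there, the walk stops. It also stops at a leaf.

Induction along the walk gives the following property of each visited node $\pi$, where $g$ is its last gate.
\begin{itemize}
\item[$(*)$] Replace $\pi$ by any $s\in C_g$, and replace every subterm hanging off the path from the root to $\pi$ by any element of its class. Then $\varphi$ maps the value of the whole term to $\varphi T_\pi(s)$. Moreover, unless $\pi$ is the root, $\varphi T_\pi$ is nonconstant on $C_g$.
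\end{itemize}
In particular $\varphi(v_o)=\varphi T_\pi(v_g)$. Where the walk stops, this element is known: either $g$ is a leaf, or the element equals $\varphi T_\pi f(r_{h_1},\dots,r_{h_k})$. To follow the walk, a branching program only has to remember the pair $(g,\varphi T_\pi)$. This proves the first claim.

\smallskip\noindent\emph{A deep fork yields a selector.}
For a $\beta$-class $C$, let $W_C$ be the tree of all nodes visited by the walks of inputs with $C_o=C$. Suppose that $W_C$ contains a fork of depth $D+1$. Its two subforks lie in the subterms at distinct children $h_1,h_2$ of one node. Apply \cref{lm-erase} to these two subterms, and let $n_1,n_2$ be the resulting nodes.

For $i=1,2$ choose an input $x^i$ with $C_o=C$ whose walk visits $n_i$. Under this input, let $s_i$ be the value of $n_i$ and let $\varphi_i=\varphi T_{n_i}$. By $(*)$, the map $\varphi_i$ is nonconstant on $s_i/\beta$. It sends this class into the $\beta|_U$-class $N$ containing $\varphi(C)$. So $N$ is a trace, and it is the same for both $i$. By \cref{lm-local}(1), there are polynomials $\psi_i$ with $\psi_i(N)\subseteq s_i/\beta$ and $\varphi_i\psi_i|_N=\mathrm{id}_N$.

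Place $\psi_1(y)$ at $n_1$ and $\psi_2(z)$ at $n_2$, and apply $\varphi$ at the root. Every assignment of $a_0,a_1$ to the remaining input leaves gives a binary polynomial, and any two of these polynomials are twins.

Consider the following assignment. Outside $h_2$, follow $x^1$. Inside $h_2$, use \cref{lm-erase} to choose the leaves so that the value $s_2$ at $n_2$ gives $h_2$ the value it has under $x^1$. For $z\in N$ we have $\psi_2(z)\mathrel\beta s_2$, so $h_2$ stays in the class it has under $x^1$. By $(*)$, the resulting polynomial equals $\varphi_1\psi_1(y)=y$ for all $y,z\in N$. The symmetric assignment gives $z$. Thus any two elements of $N$ form a selector.

\smallskip\noindent\emph{Without deep forks there are few walks.}
Consider a tree of height at most $\ell$ and outdegree at most $k$, with no fork of depth $j+1$. The nodes whose subtrees contain a fork of depth $j$ are pairwise comparable, so they form a path. Deleting this path leaves at most $k(\ell+1)$ trees with no fork of depth $j$. By induction, the tree has $O(\ell^{j+1})$ nodes for fixed $j$ and $k$.

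So if $\m B$ admits no selector, then $W=\bigcup_C W_C$ has polynomial size. If the circuit is a term, this holds trivially. Now compute $T_\pi$ for all $\pi\in W$ in parallel, using \cref{lm-path}. The statement that the walk ends at $\pi$ is a conjunction of tests of bounded arity, one for each prefix of $\pi$. Exactly one $\pi\in W$ passes, and a disjunction over $W$ returns $\varphi(v_o)$.
\end{proof}

\section{Local affine behaviour}

Now let $\beta$ have type $\m2$ and characteristic $p$. Fix a trace $N$ of $U$, viewed as a vector space with zero $0$, and the polynomial $d$ from \cref{fact-tct}(e). For $\beta$-related $u,u'\in U$ define
\[
u\ominus u'=d(u,u',0).
\]
This element lies in $N$, since it is $\beta$-related to $d(u',u',0)=0$. By \cref{fact-tct}(e), $u$ can be recovered from $u'$ and $u\ominus u'$.

\begin{lemma}\label{lm-diff}\
\begin{enumerate}
\item For $\beta$-related $u,u',u''\in U$ we have $(u\ominus u')+(u'\ominus u'')=u\ominus u''$.
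\item If $q(y,\bar w)$ is a polynomial with values in $U$, $v\mathrel\beta r$ and $\bar c\mathrel\beta\bar c'$, then $q(v,\bar c)\ominus q(r,\bar c)=q(v,\bar c')\ominus q(r,\bar c')$.
\item If $\m B$ admits no $p$-multiplier, $q_0,q_1\in E$ are twins and $v\mathrel\beta r$, then $q_0(v)\ominus q_0(r)=q_1(v)\ominus q_1(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The polynomial $P(y,w)=(y\ominus w)+(w\ominus u'')$ satisfies $P(u',u')=P(u',u'')$. Since $\beta$ is abelian, $P(u,u')=P(u,u'')$, as required.

(2) The polynomial $P(y,\bar w)=q(v,\bar w)\ominus q(y,\bar w)$ satisfies $P(v,\bar c)=0=P(v,\bar c')$. Hence $P(r,\bar c)=P(r,\bar c')$.

(3) For $q\in E$, the map $y\mapsto q(y)\ominus q(0)$ is a polynomial that preserves $N$ and fixes $0$. So on $N$ it is multiplication by a scalar $\lambda(q)$. Suppose that two twins $q_0,q_1\in E$ have different scalars $\lambda_0,\lambda_1$. Then the maps
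\[
y\mapsto(\lambda_1-\lambda_0)^{-1}\bigl((q_b(y)\ominus q_b(0))-\lambda_0y\bigr),\qquad b=0,1,
\]
are induced by twins, and they equal $0$ and $y$ on $N$. Any subgroup of $N$ of order $p$ is then a $p$-multiplier. Hence twins in $E$ always have equal scalars.

Take $0\neq s\in N$. For every unary polynomial $\psi$, the maps $q_0\psi$ and $q_1\psi$ are twins. So the claim holds for $(v,r)=(\psi(s),\psi(0))$. By (1) it also holds for the reversed pair, and then for all $v\mathrel\beta r$ by summing along a chain from \cref{fact-tct}(b).
\end{proof}

\begin{lemma}\label{lm-affine}
Lifting along $\beta$ is in $\Det p$. Moreover:
\begin{enumerate}
\item if $\m B$ admits no $p$-multiplier, lifting is in $\AC[p]$;
\item if $\m B$ admits no $p$-counter, lifting is in $\AC$;
\item if the circuit is a term and $\m B$ admits only $m$-solvable twin groups, lifting is in $\AC[pm]$.
\end{enumerate}
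\end{lemma}

\begin{proof}
For $\varphi\in E$ put $\Delta_g(\varphi)=\varphi(v_g)\ominus\varphi(r_g)$. Together with $r_g$, these boundedly many elements of $N$ determine $v_g$. Define $c_g(\varphi)=\Delta_g(\varphi)$ if $g$ is an input gate or a constant, and
\[
c_g(\varphi)=\varphi f(r_{h_1},\dots,r_{h_k})\ominus\varphi(r_g)
\]
if $g=f(h_1,\dots,h_k)$. Each $c_g(\varphi)$ is a function of boundedly many given bits.

In $\varphi f(v_{h_1},\dots,v_{h_k})$, change the arguments from $v_{h_i}$ to $r_{h_i}$ one at a time. Parts (1) and (2) of \cref{lm-diff} give
\begin{equation}\label{eq-rec}
\Delta_g(\varphi)=c_g(\varphi)+\sum_{i=1}^k\Delta_{h_i}(\varphi T_{g,i}).
\end{equation}
Fix a basis of $N$ over $\Z_p$. In each coordinate, \eqref{eq-rec} describes an ABP on the vertices $(g,\varphi)$. The edge for the $i$-th argument, from $(g,\varphi)$ to $(h_i,\varphi')$, is labelled by the indicator of $\varphi'=\varphi T_{g,i}$. The edge from $(g,\varphi)$ to the sink is labelled by the relevant coordinate of $c_g(\varphi)$. All labels have bounded arity, so lifting is in $\Det p$.

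(1) Let $T^*_{g,i}$ be the value of $T_{g,i}$ on one fixed input. Since the parameters of both maps come from the ranges $R_{h_l}$, the maps are twins. By \cref{lm-diff}(3) we may replace $T_{g,i}$ by $T^*_{g,i}$ in \eqref{eq-rec}. The recurrence then has coefficients that do not depend on the input. Unwinding it expresses $\Delta_o(\varphi)$, for any gate $o$, as a fixed $\Z_p$-linear combination of the polynomially many elements $c_g(\varphi')$. This is computed in $\AC[p]$.

(2) Suppose that $v_g\ne r_g$ for some gate and some input. These elements are $\beta$-related twins. If $\varphi\in E$ separates them, then $s=\varphi(v_g)\ominus\varphi(r_g)$ is a nonzero twin of $0=\varphi(r_g)\ominus\varphi(r_g)$. The maps $y\mapsto y+0$ and $y\mapsto y+s$ make the subgroup generated by $s$ a $p$-counter. So without a $p$-counter we always have $v_g=r_g$.

(3) Unwinding \eqref{eq-rec} gives $\Delta_o(\varphi)=\sum_\pi c_{g(\pi)}(\varphi T_\pi)$, where $\pi$ ranges over the paths starting at $o$ and $g(\pi)$ is the last gate of $\pi$. A term has only linearly many such paths, so \cref{lm-path} applies.
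\end{proof}

\section{Strongly solvable algebras}

The three lowest classes of \cref{thm-main} are attained exactly, without negated inputs and with type $\m1$ alone.

\begin{theorem}\label{thm-capture}
The class of all finite strongly solvable algebras captures $\Lp$. Each of $\Lp$ and $\NC$ equals $\nuP{\m A}$ for a single strongly solvable algebra, and $\ACC=\nuP{\mathcal C}$ for a class $\mathcal C$ of such algebras.
\end{theorem}

\begin{proof}
The upper bound $\Lp$ follows by iterating \cref{lm-unary}.

Consider an algebra on $A_0\times\dots\times A_h$ with the following property: once the coordinates below $i$ of all arguments are fixed, coordinate $i$ of a basic operation depends only on coordinate $i$ of a single argument. This property passes to polynomials. Hence the kernels of the projections onto initial segments form a chain of strongly abelian steps, and the algebra is strongly solvable \cite[Chapter 7]{HM}. This applies to \cref{ex-bp}, which therefore gives exactly $\Lp$.

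For a finite monoid $M$, let $\m A(M,h)$ have universe $M^{h+1}$, with coordinates $0,\dots,h$. It has one binary operation for each $1\le i\le h$ and each map $\gamma\colon M\to M$. On $(y,z)$, this operation returns $y_i\gamma(z_{i-1})$ in coordinate $i$ and $1$ elsewhere. The algebra is strongly solvable by the above criterion.

Coordinate $i$ of a gate is a product in $M$, taken along the fixed chain of first arguments. Each factor is a function of one input bit or of coordinate $i-1$ of one gate. Conversely, every such product of polynomial length is computed by a small circuit. Hence $\m A(S_5,1)$ gives $\NC$ by Barrington's theorem. For $M=(\Z_m,+)\times(\{0,1\},\wedge)$, each coordinate can be computed from the previous one in $\ACC$, and can simulate a layer of $\mathsf{AND}$ and $\MOD_m$ gates with negations. Letting $m$ and $h$ vary gives $\ACC$.
\end{proof}

\section{Local semilattice behaviour}

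An absorbing element lets a gate reject arguments that are inconsistent with each other. \Cref{lm-erase} then fails, and the rejections can be used to keep a computation rigid. The following construction stores a real number through approximations of its multiples by powers of $2$. It is inspired by Kari's arithmetic tilings \cite{Kari}.

Let $K$ be the disjoint union of a set of two \emph{bits}, the group $\Z_{16}$, and $\{\bot\}$. For each $k\in\Z_{16}$ the algebra $\m K$ has a ternary operation $H_k(b,c,u)$. Suppose that $b$ is a bit, $c,u\in\Z_{16}$, and some $y\in\{0,\dots,31\}$ satisfies
\[
y\equiv u\pmod{16},\qquad y-2(c+bk)\in\{0,1,2,3\}\pmod{32}.
\]
Then $y$ is unique, and $H_k(b,c,u)=\lfloor y/2\rfloor$. In all other cases the value is $\bot$. Below we represent elements of $\mathbb R/\Z$ in $[0,1)$ when taking integer parts.

\begin{proof}[Proof of \cref{thm-count}]
(1) Let $\iota$ map onto the bits in the natural way. Take the least $J$ with $2^J>2n$, and put
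\[
\ell_{j,t}=\frac{2^{J-1}-\lceil n/2\rceil+x_1+\dots+x_t}{2^j}\in\mathbb R/\Z
\]
for $0\le j\le J$ and $0\le t\le n$. We build gates $g_{j,t}$ with values $\lfloor16\ell_{j,t}\rfloor$. For $j=0$ or $t=0$ they are constants. Otherwise let
\[
g_{j,t}=H_k(x_t,\,g_{j,t-1},\,g_{j-1,t}),\qquad k=\lfloor16/2^j\rfloor.
\]
The number $y=\lfloor32\ell_{j,t}\rfloor$ is congruent to $g_{j-1,t}$ modulo $16$, because $2\ell_{j,t}=\ell_{j-1,t}$. It satisfies the second condition too, because $16\ell_{j,t}-(g_{j,t-1}+x_tk)$ lies in $[0,2)$ modulo $16$. So the gate has the required value. Finally, $g_{J,n}\ge8$ exactly when $x_1+\dots+x_n\ge\lceil n/2\rceil$.

(2) Delete the gates that do not feed the output. By totality, no remaining gate ever takes the value $\bot$. We may assume that the output is not a leaf. Then each gate is either always a bit or always in $\Z_{16}$, and the gates of the first kind are leaves. We claim that a gate of the second kind, of depth $e$, has the value $\lfloor16\ell(x)\rfloor$ for an affine function
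\[
\ell(x)=\alpha_0+\alpha_1x_1+\dots+\alpha_nx_n\in\mathbb R/\Z
\]
with values in $2^{-e-4}\Z/\Z$. This is clear for leaves.

Consider a gate $H_k(b,c,u)$, where $c$ and $u$ correspond to $\ell_c$ and $\ell_u$. The function $\ell'=\ell_c+bk/16$ is affine, and $\lfloor16\ell'\rfloor=c+bk$. For each $x$, let $\ell(x)$ be the unique solution of $2\ell(x)=\ell_u(x)$ for which $\lfloor32\ell(x)\rfloor$ is the number $y$ used by the gate. The value of the gate is $\lfloor16\ell(x)\rfloor$, and $\ell$ has the required denominator. It remains to see that $\ell$ is affine.

By the second condition on $y$, the difference $\ell-\ell'$ has a real representative $\mu(x)\in(-2/32,4/32)$. Modulo $1$, the function $2\mu$ equals the affine function $\ell_u-2\ell'$. So on each two-dimensional face of the cube, the alternating sum of the four values of $2\mu$ is an integer. Its absolute value is less than $24/32$, so it is zero. A real function on the cube with this property is affine. Hence so is $\ell=\ell'+\mu$.

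Acceptance is therefore decided by adding $n+1$ binary numbers of polynomial length, which can be done in $\TC$ \cite{Vol}.

Finally we check that type $\m5$ occurs. The polynomial $H_0(0,y,z)$ makes $\{0,\bot\}$ a semilattice, where $0\in\Z_{16}$. So a prime quotient $\alpha\prec\beta$ with $(0,\bot)\in\beta\setminus\alpha$ is not abelian. By \cref{fact-tct}(b), applied in $\m K/\alpha$, some trace of this quotient contains the absorbing element $\bot/\alpha$. In type $\m3$ or $\m4$, that element would absorb both lattice operations of a two-element trace, which is impossible. So the type is $\m5$.
\end{proof}

\section{Final remarks and open problems}

By \cref{cor-tc}, unless $\TC$ equals $\ACC$ or $\NC$, any class of finite algebras capturing it must use type $\m5$. \Cref{thm-count} shows that this type does provide a way of counting which is absent elsewhere. By the same theorem, a proof that circuits over $\m K$ recognize all of $\NC$ would either use programs that are not total or imply $\TC=\NC$.

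The restriction to total programs is essential for our proof. The set of inputs on which a general circuit avoids $\bot$ need not contain any two-dimensional face, and then the argument showing that $\ell$ is affine does not apply. We do not know how to evaluate such circuits in constant depth.

\begin{open}
Is $\nuP{\m K}\subseteq\TC$?
\end{open}

Among algebras omitting type $\m5$, there are two cases in which \cref{thm-main} gives bounds and not an exact class. One lies inside $\ACC$, where the question of which algebras compute $\mathsf{AND}$ already involves the open problem of lower bounds for modular circuits \cite{BST}. The other is the following.

\begin{open}
Determine $\cP A$ for a solvable algebra that admits multipliers for at least two different primes.
\end{open}

\end{document}
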